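\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\fold}[1]{\langle #1 \rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hold}{\operatorname{H\ddot{o}ld}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\title[Space-filling surfaces by deleting digits]{Space-filling surfaces: a short proof by deleting ternary digits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 26B35; Secondary 28A80, 54C05, 11A63}
\keywords{space-filling surface, Arnold's problem, H\"older constant, Peano curve, reflected Gray code}

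\begin{document}

\begin{abstract}
Badger and Palmer, and independently Shchepin, solved Arnold's problem 1988--5 by constructing $m/(m+1)$-H\"older maps from $[0,1]^m$ onto $[0,1]^{m+1}$. We derive their theorem from two elementary properties of reflected ternary digits. The resulting maps have H\"older constant at most $36$ in every dimension, which answers a question of Badger and Palmer.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How can two real numbers be made to carry three? If continuity does not matter, take every third digit out of each number and shuffle the removed digits into a new one. This sends the square onto the cube, and $3k$ digits of each input determine $2k$ digits of each output. The trouble is that the map jumps at numbers with two expansions. We show that two changes repair it: use reflected ternary digits, and replace the shuffle by a sum.

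All distances below are measured in the $\ell_\infty$ norm. For $0<\alpha\leq 1$, put
\[
\Hold_\alpha(f):=\sup_{x\neq y}\frac{\norm{f(x)-f(y)}_\infty}{\norm{x-y}_\infty^{\alpha}},
\]
and call $f$ \emph{$\alpha$-H\"older} when this is finite. The image of an $\alpha$-H\"older map $[0,1]^m\to\RR^n$ is covered by $k^m$ cubes of side $O(k^{-\alpha})$, so it has volume zero if $\alpha>m/n$. Peano's curve \cite{Peano} attains the exponent $m/n$ for $(m,n)=(1,2)$, and Arnold \cite[Problem 1988--5]{Arnold} asked about $(m,n)=(2,3)$. Shchepin \cite{Shc10} found surjections with every exponent below $m/n$. The endpoint was reached recently by Badger and Palmer \cite{BP} and, independently, by Shchepin \cite{Shc26}. We give a short, self-contained proof of their result in the following form.

\begin{theorem}\label{thm:main}
For every $m\geq 1$, some map $f$ of $[0,1]^m$ onto $[0,1]^{m+1}$ satisfies
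\begin{equation}\label{eq:main}
\norm{f(x)-f(y)}_\infty\leq 36\,\norm{x-y}_\infty^{m/(m+1)}\quad\text{for all }x,y\in[0,1]^m.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.1]{BP}, where $m\geq2$ and the constant is $2^{m+2}(2^m-1)\geq 48$. It also answers \cite[Question 4.4]{BP}, which asks whether the constant can be taken independent of $m$. As in the earlier papers, the other dimensions follow by composition.

\begin{cor}\label{cor:all}
Whenever $1\leq m\leq n$, the cube $[0,1]^n$ is an $(m/n)$-H\"older image of $[0,1]^m$.
\end{cor}

Sections~\ref{sec:delete} and~\ref{sec:surface} contain the proof of Theorem~\ref{thm:main}. The corollary and a remark on constants are in Section~\ref{sec:further}.

The map can be written in one line. Let $\fold{x}:=\dist(x,2\ZZ)$, and let $g$ be the odd function on $[-1,1]$ that deletes every $(m+1)$-st reflected ternary digit of its argument. Up to a rescaling of the domain, $f$ is the map $F\colon[-1,1]^m\to[0,1]^{m+1}$ given by
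\begin{equation}\label{eq:F}
F(t_1,\ldots,t_m):=\Bigl(g(\fold{3t_1}),\ \ldots,\ g(\fold{3t_m}),\ \Bigl\langle\,\sum_{j=1}^m 3^{1-j}g(t_j)\Bigr\rangle\Bigr).
\end{equation}

The shape of this formula is not new. The plan of taking $m$ copies of a plane curve, keeping one coordinate of each, and adding the other coordinates with geometric weights is due to Stong \cite{Stong}, who used it to solve the corresponding problem for integer lattices. Both \cite{BP} and \cite{Shc26} follow it. Folding the sum modulo $2$ is Shchepin's device, and \cite[formula (3)]{Shc26} is the closest precedent for \eqref{eq:F}. Reflected ternary digits go back to Peano \cite{Peano}; see Cole \cite{Cole} for the description of Peano's construction by Gray codes. In fact, when $m=1$, the restriction of $F$ to $[0,1]$ is Peano's curve with its coordinates exchanged.

Our contribution is the choice of the curve $t\mapsto(g(\fold{3t}),g(t))$, for which both halves of Stong's plan become easy. Badger and Palmer parameterize an X-shaped fractal by means of an auxiliary system of triangles. They obtain surjectivity from Stong's lattice bijection, a bound for its inverse, and a passage from the lattice to the fractal. Shchepin builds a self-similar zigzag from a calculus of chains of squares, and must then show that a projection of its Cartesian power has full dimension. Here no planar geometry is needed. The map $F$ is H\"older because deleting reflected digits is a continuous operation (Proposition~\ref{prop:g}). It is onto because the first $m$ coordinates leave, in every position, a free digit in one of the $m$ summands, and these free digits can steer the sum to any value (Proposition~\ref{prop:sum}).

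\section{Deletion of digits with small H\"older constant}\label{sec:delete}

Fix $m\geq1$ and put $\alpha:=m/(m+1)$. The function $\fold{x}=\dist(x,2\ZZ)$ is $1$-Lipschitz and is the identity on its range $[0,1]$. Moreover, $\fold{x}=\fold{y}$ exactly when $x\equiv\pm y\pmod 2$. For $d\in\{0,1,2\}$, the map $t\mapsto\fold{3t}$ sends $J_d:=[\frac d3,\frac{d+1}3]$ affinely onto $[0,1]$, with inverse $\phi_d$ given by
\[
\phi_0(t)=\frac t3,\qquad \phi_1(t)=\frac{2-t}3,\qquad \phi_2(t)=\frac{2+t}3.
\]

Say that $x\in\RR$ \emph{has digit $d$ in position $i\geq1$} if $\fold{3^{i-1}x}\in J_d$. A sequence $c=c_1c_2\cdots$ is a \emph{code} of $x$ if $x$ has digit $c_i$ in position $i$ for every $i$. Every real number has at least one code, and its codes depend only on $\fold{x}$.

By induction on $k$, the points of $[0,1]$ with digits $c_1,\ldots,c_k$ in the first $k$ positions form the interval $\phi_{c_1}\circ\cdots\circ\phi_{c_k}([0,1])$. These $3^k$ intervals have length $3^{-k}$ and cover $[0,1]$, so they are the intervals $[p3^{-k},(p+1)3^{-k}]$ with $0\leq p<3^k$. Hence each sequence $c$ of digits is a code of exactly one point of $[0,1]$, which we denote by $[c]$, and $[dc]=\phi_d([c])$. In particular,
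\begin{equation}\label{eq:shift}
[0c]=\tfrac13[c]\qquad\text{and}\qquad \fold{3[dc]}=[c].
\end{equation}
For an arbitrary real number $x$,
\begin{equation}\label{eq:code}
c\text{ is a code of }x\quad\Longleftrightarrow\quad x\equiv\pm[c]\pmod 2.
\end{equation}

Let $\widehat c$ be the sequence that remains when the terms $c_{m+1},c_{2(m+1)},c_{3(m+1)},\ldots$ are deleted from $c$.

\begin{prop}\label{prop:g}
The rule $g(\pm[c]):=\pm[\widehat c\,]$ defines a function $g\colon[-1,1]\to[-1,1]$, and $\Hold_\alpha(g)\leq 6$.
\end{prop}

The reason is that two codes of one point differ in only one position.

\begin{lemma}\label{lem:pairs}
Distinct sequences $c$ and $c'$ satisfy $[c]=[c']$ if and only if, for some finite and possibly empty word $w$,
\begin{equation}\label{eq:pairs}
\{c,c'\}=\{w0222\cdots,\ w1222\cdots\}\quad\text{or}\quad\{c,c'\}=\{w1000\cdots,\ w2000\cdots\}.
\end{equation}
\end{lemma}

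\begin{proof}
If two codes of $t$ first differ in position $i$, then $\fold{3^{i-1}t}$ lies in two of the intervals $J_d$, so it is $\frac13$ or $\frac23$. In the first case $\fold{3^lt}=1$ for all $l\geq i$, and in the second $\fold{3^lt}=0$ for all $l\geq i$. This gives \eqref{eq:pairs}. Conversely, $[0222\cdots]=[1222\cdots]=\frac13$ and $[1000\cdots]=[2000\cdots]=\frac23$, and a common prefix preserves equality because $[dc]=\phi_d([c])$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:g}]
Consider a pair as in \eqref{eq:pairs}. If the position in which $c$ and $c'$ differ is deleted, the two sequences become equal. If it is kept, they become another pair of the same form. Thus $[\widehat c\,]$ depends only on $[c]$. The sign causes no ambiguity at $0=[000\cdots]$, so $g$ is well defined.

Let $k\geq0$. Of the first $k$ digits of a code, $k-\lfloor k/(m+1)\rfloor\geq\alpha k$ survive the deletion. Therefore $g$ oscillates by at most $3^{-\alpha k}$ on each interval $[p3^{-k},(p+1)3^{-k}]\subset[-1,1]$ with $p\in\ZZ$. If $3^{-k-1}<\abs{s-t}\leq3^{-k}$, then $s$ and $t$ lie in one such interval or in two adjacent ones, and
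\[
\abs{g(s)-g(t)}\leq 2\cdot3^{-\alpha k}\leq 6\abs{s-t}^\alpha .
\]
When $\abs{s-t}>1$, the estimate holds because $\abs{g}\leq1$.
\end{proof}

\section{Free digits and the space-filling surface}\label{sec:surface}

\subsection{Sums with prescribed digits}

Any one digit can be changed at will without disturbing the digits to its right.

\begin{lemma}\label{lem:digit}
Let $x\in\RR$, $i\geq1$, and $d\in\{0,1,2\}$. Adding an integer multiple of $2\cdot3^{-i}$ to $x$ does not affect its digits in positions greater than $i$, and for a suitable multiple the result has digit $d$ in position $i$.
\end{lemma}

\begin{proof}
For $l>i$, the number $3^{l-1}x$ changes by an even integer, which proves the first claim. Next, choose $t\in J_d$ with $\fold{3t}=\fold{3^ix}$. Then $3^ix+2q=\pm3t$ for some $q\in\ZZ$, so $\fold{3^{i-1}(x+2q\cdot3^{-i})}=t\in J_d$.
\end{proof}

A \emph{pattern} is a sequence of symbols from $\{0,1,2,*\}$, where $*$ marks a \emph{free} position. A number \emph{matches} a pattern if it has the indicated digit in every position that is not free.

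\begin{prop}\label{prop:sum}
Let $P_1,\ldots,P_m$ be patterns such that every position is free in at least one of them. For each $z\in\RR$, there are numbers $x_1,\ldots,x_m$ such that $x_j$ matches $P_j$ for every $j$ and $x_1+\cdots+x_m\equiv z\pmod 2$.
\end{prop}

\begin{proof}
Let $K_k$ be the set of $(x_1,\ldots,x_m)\in(\RR/2\ZZ)^m$ with sum $z$ such that each $x_j$ matches $P_j$ in the first $k$ positions. These sets are compact and decreasing, so it is enough to show that each is nonempty.

Start from $(z,0,\ldots,0)$ and treat the positions $i=k,k-1,\ldots,1$ in that order. At position $i$, pick $r$ such that $i$ is free in $P_r$. By Lemma~\ref{lem:digit}, we can make each $x_j$ with $j\neq r$ match $P_j$ in position $i$ by adding a multiple of $2\cdot3^{-i}$ to it. Subtract all these multiples from $x_r$. The sum is unchanged, and so are the digits of all $m$ numbers in positions greater than $i$. After the last step we have a point of $K_k$.
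\end{proof}

\subsection{The space-filling surface}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $F$ by \eqref{eq:F} and put $f(u):=F(2u_1-1,\ldots,2u_m-1)$ for $u\in[0,1]^m$. By Proposition~\ref{prop:g}, each of the first $m$ coordinates of $F$ has H\"older constant at most $6\cdot3^\alpha\leq18$, and the last has H\"older constant at most $6\sum_j3^{1-j}\leq9$. Hence $\Hold_\alpha(f)\leq18\cdot2^\alpha\leq36$.

To see that $F$ is onto, let $(y_1,\ldots,y_m,z)\in[0,1]^{m+1}$. Fix $j$, and cut a code of $y_j$ into words $w_1,w_2,\ldots$ of length $m$. Let $w_k'$ be $w_k$ without its last digit. For either sign and any digits $e_1,e_2,\ldots$, consider the point
\[
t_j:=\pm[e_1w_1e_2w_2\cdots].
\]
By \eqref{eq:shift} and the definition of $g$,
\begin{align}
g(\fold{3t_j})&=g([w_1e_2w_2e_3\cdots])=[w_1w_2\cdots]=y_j,\label{eq:first}\\
3^{1-j}g(t_j)&=\pm[\,\underbrace{0\cdots0}_{j-1}\,e_1w_1'e_2w_2'\cdots].\label{eq:last}
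\end{align}
Let $P_j$ be the pattern obtained from the sequence in \eqref{eq:last} by writing $*$ in place of every $e_k$. Its free positions are $j,\ j+m,\ j+2m,\ldots$.

As $j$ runs from $1$ to $m$, these progressions cover all positions. Proposition~\ref{prop:sum} therefore gives numbers $x_j$ that match $P_j$ and satisfy $\sum_jx_j\equiv z\pmod2$. By \eqref{eq:code} and \eqref{eq:last}, for each $j$ we can choose the sign and the digits $e_k$ in $t_j$ so that $3^{1-j}g(t_j)\equiv x_j\pmod 2$. The last coordinate of $F(t_1,\ldots,t_m)$ is then $\fold{z}=z$, and the others are $y_1,\ldots,y_m$ by \eqref{eq:first}.
\end{proof}

For example, in Arnold's case $m=2$, with $y_1=[a_1a_2\cdots]$ and $y_2=[b_1b_2\cdots]$, the two patterns are
\[
\begin{array}{cccccccc}
P_1: & * & a_1 & * & a_3 & * & a_5 & \cdots\\
P_2: & 0 & * & b_1 & * & b_3 & * & \cdots
\end{array}
\]

\section{Other dimensions and H\"older constants}\label{sec:further}

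\begin{proof}[Proof of Corollary~\ref{cor:all}]
For $m=n$, take the identity. Otherwise, let $f_k$ be the map of Theorem~\ref{thm:main} from $[0,1]^k$ onto $[0,1]^{k+1}$. H\"older exponents multiply under composition, so the surjection $f_{n-1}\circ\cdots\circ f_m$ has exponent $\prod_{k=m}^{n-1}\frac{k}{k+1}=\frac mn$.
\end{proof}

The versions for Euclidean spaces and convex bodies in \cite[Section 4.1]{BP} depend on the construction only through this corollary.

Let $H_m$ be the infimum of $\Hold_{m/(m+1)}(f)$ over all maps $f$ of $[0,1]^m$ onto $[0,1]^{m+1}$. Together with the lower bound of \cite[Lemma 4.3]{BP}, Theorem~\ref{thm:main} gives
\[
2^{m/(m+1)}\leq H_m\leq 36.
\]
We have not tried to optimize the upper bound.

\begin{question}
Does $H_m$ converge as $m\to\infty$, and if so, to what limit?
\end{question}

\end{document}
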